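\documentclass[12pt]{article}
\usepackage[a4paper,textwidth=450pt,textheight=675pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{\mathbb C}
\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\ev{\operatorname{ev}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Betti numbers of large Kronecker moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kronecker moduli space $K_{d,e}$ is the projective variety parametrizing semistable $m$-tuples of linear maps $\C^d\to\C^e$. We determine the limiting shape of its Betti numbers as $(d,e)$ tends to infinity along a primitive direction $(a,b)$, with $|bd-ae|\leq 1$. The result holds for \emph{every} direction and every $m\geq\max\{a+b,3\}$. The Betti numbers concentrate in a window of width $d^{5/4}$. Up to scale, their limit law does not depend on $a$, $b$ or $m$: it is the law of the centre of mass of the integrated super-Brownian excursion. The proof rests on a bilinear identity for Poincar\'e polynomials which holds in all directions. As an example, we obtain the limit law for moduli spaces of stable sheaves on $\PP^2$ with $c_1=-1$, minimal $c_2$ and large rank.
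\end{abstract}

\section{Introduction}

The Betti numbers of a moduli space of quiver representations can be computed from the Harder--Narasimhan recursion \cite{Rei1}. The answer is an alternating sum of rational functions, from which it is hard to see what the Betti numbers look like when the dimension vector is large. One way to make this question precise is to regard the Betti numbers as a probability distribution and to ask for its limit. Reineke answered it for noncommutative Hilbert schemes, where he found the Airy law \cite{Rei2}. Hausel and Rodriguez-Villegas raised the question for many other families of moduli spaces and answered it for several of them \cite{HRV}.

The basic \emph{compact} quiver moduli spaces are the Kronecker moduli spaces $K_{d,e}$ of semistable $m$-tuples of linear maps $\C^d\to\C^e$, where $m\geq3$. To our knowledge, no limit law is known for these spaces when $d$ and $e$ grow. Fix coprime integers $a,b>0$ with $a+b\leq m$, let $(d,e)$ tend to infinity subject to $|bd-ae|\leq1$, and put $n=(d+e)/(a+b)$. Let $Z_{d,e}$ be the random variable which takes the value $j-\dim K_{d,e}$ with probability proportional to the $j$th Betti number\footnote{For $bd-ae=\pm1$ the space is smooth. For $bd=ae$ we use intersection cohomology.} of $K_{d,e}$. We prove (Theorem \ref{main}) that
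\begin{equation}\label{intro}
\frac{Z_{d,e}}{n^{5/4}}\longrightarrow \sigma S
\end{equation}
in distribution and with all moments. Here $\sigma>0$ depends on $a,b,m$, and $S$ is the centre of mass of Aldous's integrated super-Brownian excursion \cite{Ald,CJ}. In particular, the limit is neither Gaussian nor Airy. We also obtain the asymptotics of the individual Betti numbers away from the middle degree (Corollary \ref{local}). We expect (\ref{intro}) to hold whenever $a^2+b^2<mab$, but our proof needs $a+b\leq m$ and we do not settle the general case.

Section 2 collects the results on Kronecker moduli spaces and on $S$ that we use. In Section 3, we cut the Harder--Narasimhan product at the direction $(a,b)$. This gives a bilinear identity which closes up on $a+b+1$ series in one variable (Proposition \ref{bilinear}). For Euler characteristics it becomes a system of differential equations, and we show that the solution has a single dominant singularity, of square root type. The higher moments satisfy the linearized system, and their leading singularities obey a recursion which does not involve $a,b,m$. In Section 4, we compute $\sigma$ for $a=b=1$, apply the result to sheaves on $\PP^2$, and work out a direction off the diagonal.

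Some related work should be mentioned. Weist computed the Euler characteristic of $K_{d,d-1}$ by torus localization \cite{Wei}. Closest to this paper is the work of Astruc, Chapoton, Martinez and Reineke \cite{ACMR}, who found a recursion and a $q$-difference equation for the motives in the direction $a=b=1$. Morrison proved a Gaussian law for the refined Donaldson--Thomas invariants of $\C^3$ \cite{Mor}. Quotients of generating series like those of Section 3.1 are familiar from framed moduli spaces and wall-crossing \cite{ER,KS}. Bounding their degrees from both sides is the standard way of solving factorization problems in integrable hierarchies \cite{TT}. The method of Section 3.3 is known as moment pumping \cite{FS}. \\

\noindent\textbf{Notation.} We write $[j]=(v^j-v^{-j})/(v-v^{-1})$ for $j\in\Z$. The entries of $\alpha\in\Z_{\geq0}^2$ are $d_\alpha,e_\alpha$, and we put $|\alpha|=d_\alpha+e_\alpha$ and $\det(\alpha,\beta)=d_\alpha e_\beta-e_\alpha d_\beta$.

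\section{Kronecker moduli spaces and their Betti numbers}

Nothing in this section is new. Throughout the paper, $m\geq3$ is fixed.

\subsection{Moduli spaces of Kronecker modules}

A Kronecker module of dimension vector $(d,e)$ is an $m$-tuple of linear maps $\C^d\to\C^e$. Its slope is $d/(d+e)$, and it is semistable if no submodule has larger slope. Semistable modules have a projective moduli space $K_{d,e}$ \cite{Kin}. If $d^2+e^2<mde$, then stable modules exist and $K_{d,e}$ is irreducible of dimension $mde-d^2-e^2+1$. If $d,e$ are coprime, then $K_{d,e}$ is smooth or empty. We write $h^j=\dim IH^j(K_{d,e},\Q)$. These numbers vanish for odd $j$ \cite{Rei1,MR}.

\begin{definition}
The \emph{Poincar\'e polynomial} of $K_{d,e}$ is
\[
\Pi_{d,e}(v)=\sum_j h^j\,v^{\,j-\dim K_{d,e}},
\]
and $\chi_{d,e}=\Pi_{d,e}(1)$. If $K_{d,e}$ is non-empty, $Z_{d,e}$ denotes a random variable with $\E\,v^{Z_{d,e}}=\Pi_{d,e}(v)/\chi_{d,e}$. \hfill$\oslash$
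\end{definition}

\subsection{Generating functions}

Consider the ring of formal series $\sum_{\gamma\in\Z_{\geq0}^2}c_\gamma X^\gamma$ with $c_\gamma\in\Q(v)$ and product
\[
X^\alpha X^\beta=v^{-m\det(\alpha,\beta)}X^{\alpha+\beta}.
\]
It has commuting automorphisms $\sigma_1,\sigma_2$, which multiply $X^{(d,e)}$ by $v^{2d}$ and $v^{2e}$ respectively. Define
\[
E_1=\sum_{d\geq0}\frac{v^dX^{(d,0)}}{\prod_{i=1}^d(v^{2i}-1)},\qquad
E_2=\sum_{e\geq0}\frac{v^eX^{(0,e)}}{\prod_{i=1}^e(v^{2i}-1)}.
\]
Then $\sigma_2(E_1)=E_1$, $\sigma_1(E_2)=E_2$ and
\begin{equation}\label{shift}
\sigma_1(E_1)=E_1\,(1+vX^{(1,0)}),\qquad \sigma_2(E_2)=(1+vX^{(0,1)})\,E_2.
\end{equation}
For $\gamma=(d,e)$, count the semistable tuples over a field with $v^2$ elements, divide by the order of $\mathrm{GL}_d\times\mathrm{GL}_e$, and multiply by $v^{d^2+e^2-mde}$. The result is a rational function $A_\gamma\in\Q(v)$. For a slope $\mu$, let $A^\mu=1+\sum A_\gamma X^\gamma$, where $\gamma$ runs over the vectors of slope $\mu$. Parts (i) and (ii) below are from \cite{Rei1} and part (iii) is from \cite{MR}.

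\begin{theorem}[Reineke, Meinhardt--Reineke]\label{HN}
\leavevmode
\begin{enumerate}
\item[(i)] $E_2E_1=\prod_\mu A^\mu$, where the slopes decrease from left to right.
\item[(ii)] If $\gamma$ is primitive, then $A_\gamma=\Pi_\gamma/(v-v^{-1})$.
\item[(iii)] If $\gamma=(a,b)$ is primitive of slope $\mu$ and $a^2+b^2<mab$, then
\[
\log A^\mu=\sum_{n,k\geq1}\frac1k\,\psi_k\Big(\frac{\Pi_{n\gamma}}{v-v^{-1}}\Big)X^{nk\gamma},
\]
where $\psi_k$ is the substitution $v\mapsto(-1)^{k+1}v^k$.
\end{enumerate}
\end{theorem}

\subsection{The limit distribution}

The integrated super-Brownian excursion is a random probability measure on $\mathbb R$. It describes the labels of a large random tree whose labels perform a centred random walk along each branch \cite{Ald}. Let $S$ be its centre of mass. Define integers $\tau_g$ by $\tau_1=1$ and
\begin{equation}\label{tau}
\tau_g=2(5g-4)(5g-6)\tau_{g-1}+\sum_{i=1}^{g-1}\tau_i\tau_{g-i},\qquad g\geq2.
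\end{equation}
Up to normalization, this is the recursion for the formal solution of the first Painlev\'e equation.

\begin{theorem}[Chassaing--Janson \cite{CJ}]\label{ISE}
The variable $S$ has the law of $\sqrt Y N$, where $N$ is a standard Gaussian and $Y>0$ is independent of $N$. Its even moments are
\[
\E\,S^{2g}=\frac{(2g)!\,\sqrt\pi}{2^{(9g-4)/2}\,\Gamma\big(\frac{5g-1}{2}\big)}\,\tau_g,\qquad g\geq1.
\]
\end{theorem}

\noindent For instance, $\E\,S^2=\sqrt{\pi/8}$ and $\E\,S^4=7/5$, so $S$ is not Gaussian. The first statement shows that $S$ has a density $\varphi$ which is positive and continuous on $\mathbb R\setminus\{0\}$. Induction on (\ref{tau}) gives $\tau_g\leq50^{g-1}(g!)^2$. Hence the moment generating function of $S$ is entire, and $S$ is determined by its moments.

\section{A limit law for the Betti numbers}

Fix coprime integers $a,b>0$ and define $\deg(d,e)=bd-ae$. We first derive an exact identity. We then analyse it at $v=1$, and finally to every order in $\hbar=\log v$.

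\subsection{A bilinear identity}

For two dimension vectors $\alpha,\beta$, put
\[
w(\alpha,\beta)=m\det(\alpha,\beta)-e_\alpha-d_\beta.
\]
If $\deg\alpha=k$ and $\deg\beta=-l$, then
\begin{equation}\label{det}
a\det(\alpha,\beta)=kd_\beta+ld_\alpha,\qquad b\det(\alpha,\beta)=ke_\beta+le_\alpha.
\end{equation}
Substituting $d_\alpha=(k+ae_\alpha)/b$ in the first equation gives
\begin{equation}\label{w}
w(\alpha,\beta)=(mk-a)\frac{d_\beta}{a}+(ml-b)\frac{e_\alpha}{b}+\frac{mkl}{ab}.
\end{equation}

\begin{proposition}\label{bilinear}
There are $p_\alpha,q_\beta\in\Q(v)$, indexed by $\alpha,\beta\in\Z_{\geq0}^2$, such that
\begin{equation}\label{hirota}
\sum_{\alpha+\beta=\gamma}[w(\alpha,\beta)]\,p_\alpha q_\beta=0\qquad\text{for all }\gamma,
\end{equation}
and such that the following hold.
\begin{enumerate}
\item[(i)] $p_0=q_0=p_{(1,0)}=q_{(0,1)}=1$. For $\alpha\neq0$ we have $p_\alpha=0$ unless $1\leq\deg\alpha\leq b$. We have $q_\beta=0$ unless $-a\leq\deg\beta\leq0$.
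\item[(ii)] If $\deg\alpha=1$, then $p_\alpha=[d_\alpha]\,\Pi_\alpha$.
\item[(iii)] If $A(t)=1+\sum_{n\geq1}A_{(na,nb)}t^n$, then $\sum_{n\geq0}q_{(na,nb)}t^n=A(v^bt)/A(v^{-b}t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write the product in Theorem \ref{HN}(i) as $A_+A_-$, where $A_+$ collects the rays of positive degree and $A_-$ collects the others. Put
\[
W=A_+^{-1}E_2=A_-E_1^{-1},\qquad U=W\sigma_1(W)^{-1},\qquad V=\sigma_2(W)W^{-1}.
\]
Define $p_\alpha,q_\beta$ by $U=\sum v^{d_\alpha}p_\alpha X^\alpha$ and $V=\sum v^{e_\beta}q_\beta X^\beta$. Both $VU$ and $\sigma_2(U)\sigma_1(V)$ equal $\sigma_2(W)\sigma_1(W)^{-1}$. Their coefficients of $X^\gamma$ are
\[
v^{|\gamma|}\sum_{\alpha+\beta=\gamma}v^{w(\alpha,\beta)}p_\alpha q_\beta
\qquad\text{and}\qquad
v^{|\gamma|}\sum_{\alpha+\beta=\gamma}v^{-w(\alpha,\beta)}p_\alpha q_\beta.
\]
This proves (\ref{hirota}). The two expressions for $W$, together with (\ref{shift}), give
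\begin{align*}
U&=A_+^{-1}\sigma_1(A_+)=A_-\,(1+vX^{(1,0)})\,\sigma_1(A_-)^{-1},\\
V&=\sigma_2(A_-)A_-^{-1}=\sigma_2(A_+)^{-1}(1+vX^{(0,1)})\,A_+.
\end{align*}
In each line, one expression bounds the degrees from below and the other from above. This gives (i). The degree one part of $A_+$ is $\sum_{\deg\alpha=1}A_\alpha X^\alpha$, so $v^{d_\alpha}p_\alpha=(v^{2d_\alpha}-1)A_\alpha$ in degree one. Vectors of degree one are primitive, so (ii) follows from Theorem \ref{HN}(ii). The degree zero part of $V=\sigma_2(A_-)A_-^{-1}$ gives (iii).
\end{proof}

Since $w(\gamma,0)=-e_\gamma$ and $w(0,\gamma)=-d_\gamma$, equation (\ref{hirota}) and part (i) determine all $p_\gamma,q_\gamma$ by induction on $|\gamma|$. In particular, these functions are regular at $v=1$ and invariant under $v\mapsto v^{-1}$. \\

\noindent\emph{Generating series.} Choose a linear form $n:\Z^2\to\Z$ with $n(a,b)=1$. Then $(n,\deg)$ is an automorphism of $\Z^2$. We use commuting variables $x,y$ and $t,z$, related by
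\[
\mathbf x^\gamma:=x^{d_\gamma}y^{e_\gamma}=t^{n(\gamma)}z^{\deg\gamma}.
\]
In particular $t=x^ay^b$. Write
\[
P=\sum_\alpha p_\alpha\mathbf x^\alpha=\sum_{k=0}^bP_k(t)z^k,\qquad
Q=\sum_\beta q_\beta\mathbf x^\beta=\sum_{l=0}^aQ_l(t)z^{-l}.
\]
Here $P_0=1$, and the other $P_k,Q_l$ are Laurent series in $t$. We regard $u=(P,Q)$ as a point of the affine space with coordinates $P_1,\ldots,P_b,Q_0,\ldots,Q_a$, whose tangent vectors are the pairs with $P_0=0$. Putting $v=\exp\hbar$, we expand
\[
u=\sum_{g\geq0}u_g(t)\,\hbar^{2g}.
\]

\begin{proposition}\label{conv}
Each $u_g(t)$ converges for small $t\neq0$.
\end{proposition}

\begin{proof}
Let $-a\leq\deg\gamma\leq b$ and $|\gamma|\geq2$. There is a constant $C$, independent of $\gamma$, such that $d_\gamma,e_\gamma\geq|\gamma|/C$ and, by (\ref{w}), $|w(\alpha,\beta)|\leq C|\gamma|$ in each non-zero term of (\ref{hirota}). Hence there is $\delta>0$ such that the ratios $[w]/[d_\gamma]$ and $[w]/[e_\gamma]$ are bounded by $2C^2$ whenever $|\gamma|\leq N$ and $|\hbar|\leq\delta/N$. For such $\hbar$, the sums $s_j=\sum_{|\gamma|=j}(|p_\gamma|+|q_\gamma|)$ satisfy
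\[
s_1=2,\qquad s_j\leq2C^2\sum_{i=1}^{j-1}s_is_{j-i}\quad(2\leq j\leq N).
\]
Comparison with the Catalan numbers gives $s_N\leq(C')^N$ for a constant $C'$. By Cauchy's estimate, the coefficients of $\hbar^{2g}$ in $p_\gamma,q_\gamma$ are at most $(C')^{|\gamma|}(|\gamma|/\delta)^{2g}$ in modulus.
\end{proof}

\subsection{Euler characteristics}

From now on we assume $m\geq a+b$. In this subsection $v=1$. Let $D=t\,d/dt$. For any pair $u=(P,Q)$, define
\[
\cP=\sum_k(mk-a)P_kz^k,\qquad \cQ=\sum_l(ml-b)Q_lz^{-l}.
\]
For a tangent vector $\tilde u=(\tilde P,\tilde Q)$, put $\Phi(u,\tilde u)=\cP\tilde Q+\cQ\tilde P$. This expression is bilinear. There are constants $c,c'$ such that $d_\gamma/a=n(\gamma)+c\deg\gamma$ and $e_\gamma/b=n(\gamma)+c'\deg\gamma$ for all $\gamma$. Hence (\ref{w}) reads
\begin{equation}\label{wn}
\begin{split}
w(\alpha,\beta)&=(mk-a)\,n(\beta)+(ml-b)\,n(\alpha)+r_{kl},\\
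r_{kl}&=c'k(ml-b)-cl(mk-a)+\frac{mkl}{ab}.
\end{split}
\end{equation}
At $v=1$, the identity (\ref{hirota}) therefore becomes the differential equation
\begin{equation}\label{ode}
\Phi(u_0,Du_0)+R(u_0)=0,\qquad R(u):=\sum_{k,l}r_{kl}P_kQ_lz^{k-l}.
\end{equation}

The linear map $\Phi(u,\cdot)$ sends tangent vectors to Laurent polynomials with exponents in $[-a,b]$. Both spaces have dimension $a+b+1$. Suppose $P_0=1$ and $Q_0\neq0$. Then $\cP(0)\neq0$, and $z^{a+1}\cQ$ is a polynomial of degree exactly $a+1$. An element of the kernel satisfies
\begin{equation}\label{kernel}
\cP\cdot(z^a\tilde Q)=-(z^{a+1}\cQ)\cdot(\tilde P/z),
\end{equation}
where $z^a\tilde Q$ has degree at most $a$. So $\Phi(u,\cdot)$ is invertible if $\cP$ and $\cQ$ have no common zero in $\C^*$.

\begin{proposition}\label{radius}
There is $\rho\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] The series $u_0(t)$ and $\log Q_0(t)$ converge absolutely for $0<|t|\leq\rho$. The numbers $P_k(\rho),Q_l(\rho)$ are non-negative, and $P_b(\rho),Q_a(\rho)$ are positive.
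\item[(ii)] The functions $\cP,\cQ$ have exactly one common zero $(t,z)$ with $0<|t|\leq\rho$ and $z\in\C^*$. It has the form $(\rho,z_*)$ with $z_*>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Positivity.} Put $\bar P_k=P_kQ_0^{-k}$, $\bar Q_l=Q_lQ_0^{l-1}$ and $H=D\log Q_0$. Define $\bar P=\sum\bar p_\alpha\mathbf x^\alpha$, $\bar Q=\sum\bar q_\beta\mathbf x^\beta$, $\bar\cP$ and $\bar\cQ$ from these series as before. Note that $\bar P_0=\bar Q_0=1$. Substitute in (\ref{ode}) and divide the coefficient of $z^j$ by $Q_0^{j+1}$. This gives
\begin{equation}\label{barred}
\sum_{\alpha,\beta}w(\alpha,\beta)\,\bar p_\alpha\bar q_\beta\,\mathbf x^{\alpha+\beta}+H\sum_{k,l}c_{kl}\,\bar P_k\bar Q_l\,z^{k-l}=0,
\qquad c_{kl}=(m-b)k+a(l-1).
\end{equation}
We have $c_{00}=-a$, and all other $c_{kl}$ are non-negative because $m\geq a+b$. If $\deg\alpha\geq1$ and $\deg\beta\leq-1$, then (\ref{det}) gives $d_\beta\leq a\det(\alpha,\beta)$ and $e_\alpha\leq b\det(\alpha,\beta)$, so $w(\alpha,\beta)\geq0$. Rewrite (\ref{barred}) as
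\begin{equation}\label{positive}
\begin{split}
\sum_\alpha e_\alpha\bar p_\alpha\mathbf x^\alpha&+\sum_\beta d_\beta\bar q_\beta\mathbf x^\beta+aH\\
&=\sum_{\alpha,\beta\neq0}w(\alpha,\beta)\,\bar p_\alpha\bar q_\beta\,\mathbf x^{\alpha+\beta}+H\sum_{(k,l)\neq(0,0)}c_{kl}\,\bar P_k\bar Q_l\,z^{k-l}.
\end{split}
\end{equation}
The three series on the left are supported in positive, negative and zero degree respectively. The coefficient of $\mathbf x^\gamma$ on the right only involves smaller vectors. By induction on $|\gamma|$, starting from $\bar p_{(1,0)}=\bar q_{(0,1)}=1$, the series $\bar P$, $\bar Q$ and $\log Q_0$ have non-negative coefficients. Integrating the parts of (\ref{positive}) of degree $b$ and $-a$ gives
\begin{equation}\label{extreme}
\bar P_bz^b=x\,Q_0^{\,m-b-a/b},\qquad \bar Q_az^{-a}=y\,Q_0^{\,a-1}.
\end{equation}
Both exponents are non-negative. If $a=1$, the first is positive because $m\geq\max\{b+1,3\}$. So at least one of them is positive.

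\emph{Boundedness.} Let $\rho$ be the smallest of the radii of convergence of the $\bar P_k$, the $\bar Q_l$ and $\log Q_0$. It is positive by Proposition \ref{conv}. Let $0<t<\rho$ and $z>0$, and abbreviate $P^\circ=\sum k\bar P_kz^k>0$ and $Q^\circ=\sum l\bar Q_lz^{-l}>0$. By (\ref{w}), equation (\ref{barred}) says that
\[
\frac{\bar\cP\cdot x\partial_x\bar Q}{a}+\frac{\bar\cQ\cdot y\partial_y\bar P}{b}+\frac{mP^\circ Q^\circ}{ab}
+H\big((m-b)P^\circ\bar Q+a\bar PQ^\circ-a\bar P\bar Q\big)=0.
\]
Suppose $\bar\cP\geq0$ and $\bar\cQ\geq0$, that is, $P^\circ\geq a\bar P/m$ and $Q^\circ\geq b\bar Q/m$. Then all four terms are non-negative and the third is positive, which is impossible.

The function $\bar\cP$ increases strictly in $z$ from $-a$ to $\infty$. Let $z(t)$ be its positive zero. By the above, $\bar\cQ(t,z(t))<0$. Since $mk-a\geq1$ and $ml-b\geq1$ for $k,l\geq1$, at the point $(t,z(t))$ we have
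\[
\bar P_kz^k\leq a,\qquad\bar Q_lz^{-l}\leq b\qquad\text{for all }k,l.
\]
As $Q_0\geq1$, equation (\ref{extreme}) gives $x\leq a$ and $y\leq b$ there. Hence $\rho<\infty$. For $t\geq\rho/2$, the relation $t=x^ay^b$ bounds $x$ and $y$ from below as well, so $z(t)$ stays in a compact subset of $(0,\infty)$. Therefore all $\bar P_k,\bar Q_l$ are bounded as $t\to\rho$, and so is $Q_0$ by (\ref{extreme}). Since the coefficients are non-negative, (i) follows. Moreover $z(\rho)$ is defined and $\bar\cQ(\rho,z(\rho))\leq0$.

\emph{Common zeros.} The substitution $z\mapsto Q_0z$ identifies the common zeros of $\cP,\cQ$ with those of $\bar\cP,\bar\cQ$. Let $(t_1,z_1)$ be one of the latter, with $0<|t_1|\leq\rho$. The series $\bar\cP+a$ and $\bar\cQ+b$ have non-negative coefficients. The triangle inequality applied to the first gives $|z_1|\geq z(|t_1|)$. Applied to the second it gives $|z_1|\leq z(|t_1|)$, with strict inequality if $|t_1|<\rho$. Hence $|t_1|=\rho$, and both triangle inequalities are equalities. The two series contain the monomials $x$ and $y$ respectively, so $x,y>0$ at $(t_1,z_1)$. We conclude that $(t_1,z_1)=(\rho,z(\rho))$.

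Finally, let $|t_1|=\rho$ and suppose there is no common zero over $t_1$. Then (\ref{ode}) is a regular holomorphic differential equation near $u_0(t_1)$, so $u_0$ extends holomorphically across $t_1$. By Pringsheim's theorem this cannot happen for $t_1=\rho$.
\end{proof}

Write $u_*=(P_*,Q_*)=u_0(\rho)$, and let $\ev$ denote evaluation at $z=z_*$. Let $\xi$ be a random variable taking the value $mk-a$ with probability $P_k(\rho)z_*^k/P_*(z_*)$. Let $\eta$ take the value $ml-b$ with probability $Q_l(\rho)z_*^{-l}/Q_*(z_*)$. Both are non-constant, and both have mean zero because $z_*$ is a common zero. Define
\begin{equation}\label{Theta}
\Theta=\E\xi^3\,\E\eta^2+\E\xi^2\,\E\eta^3.
\end{equation}
Define $\Phi_3$ in the same way as $\Phi$, but with $mk-a$ and $ml-b$ replaced by their cubes.

\begin{proposition}\label{fold}
We have $\Theta>0$. Near $t=\rho$, the function $u_0$ is holomorphic in $\varepsilon=\sqrt{1-t/\rho}$, and $u_0=u_*-\varepsilon\kappa+O(\varepsilon^2)$. The coordinates $P_1$ and $Q_0$ of $\kappa$ are positive. The number $\nu=\ev\Phi(\kappa,\kappa)$ is non-zero, and
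\[
\ev\Phi_3(u_*,\kappa)=\sqrt{m\Theta}\;\nu.
\]
\end{proposition}

\begin{proof}
Either $\xi=-a$ or $\xi\geq m-a$, so $\xi(\xi+a)(\xi-m+a)\geq0$. Taking expectations gives $\E\xi^3\geq(m-2a)\E\xi^2$, with strict inequality if $b\geq2$. Likewise $\E\eta^3\geq(m-2b)\E\eta^2$, with strict inequality if $a\geq2$. Hence
\[
\Theta\geq2(m-a-b)\,\E\xi^2\,\E\eta^2\geq0.
\]
The first inequality is strict unless $a=b=1$, in which case the second is strict.

The zero $z_*$ of $\cP_*$ is simple, because $\E\xi^2>0$. By (\ref{kernel}), the kernel of $\Phi(u_*,\cdot)$ is spanned by
\[
\kappa_0=\Big(\frac{z\cP_*}{z-z_*},\,-\frac{z\cQ_*}{z-z_*}\Big).
\]
The image is then the kernel of $\ev$. So the adjugate of $\Phi(u_*,\cdot)$ is a non-zero multiple of the map $f\mapsto\ev(f)\kappa_0$. The coordinates $P_1$ and $Q_0$ of $\kappa_0$ are $a/z_*$ and $bQ_0(\rho)$, which are positive.

Put $z=z_*\exp s$, so that $z/(z-z_*)=1/s+1/2+O(s)$. The two components of $\kappa_0$ are
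\begin{align*}
&P_*(z_*)\exp\Big(\frac{as}m\Big)\,\frac{\E\xi^2}{m}\,\Big(1+\frac s2+\frac{s\,\E\xi^3}{2m\,\E\xi^2}+O(s^2)\Big),\\
&Q_*(z_*)\exp\Big(-\frac{bs}m\Big)\,\frac{\E\eta^2}{m}\,\Big(1+\frac s2-\frac{s\,\E\eta^3}{2m\,\E\eta^2}+O(s^2)\Big).
\end{align*}
The operations $P\mapsto\cP$ and $Q\mapsto\cQ$ are $m\partial_s-a$ and $-m\partial_s-b$. With $M=P_*(z_*)Q_*(z_*)$, we find
\begin{equation}\label{values}
\ev\Phi(\kappa_0,\kappa_0)=\frac{M\Theta}{2m^2},\qquad
\ev\Phi_3(u_*,\kappa_0)=\frac{M\Theta}{m},\qquad
\ev R(u_*)=\frac Mm.
\end{equation}
For the last value, note that the terms of $r_{kl}$ involving $c,c'$ contribute multiples of $\cP$ and $\cQ$.

Multiplying (\ref{ode}) by the adjugate gives $\Delta(u_0)Du_0=N(u_0)$, where $\Delta(u)=\det\Phi(u,\cdot)$ and $N$ is a polynomial vector field. By (\ref{values}), $N(u_*)$ is a non-zero multiple of $\kappa_0$. The derivative of $\Delta$ at $u_*$ in the direction $\kappa_0$ is a non-zero multiple of $\ev\Phi(\kappa_0,\kappa_0)$, so it does not vanish. Let $\tilde u(\zeta)$ be the integral curve of $N$ with $\tilde u(0)=u_*$. The curve $u_0(t)$ is tangent to $N$ and tends to $u_*$ as $t\to\rho$. Straightening $N$ near $u_*$ shows that $u_0(t)=\tilde u(\zeta(t))$, where
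\[
\log(t/\rho)=\int_0^{\zeta(t)}\Delta(\tilde u(\zeta))\,d\zeta.
\]
The integrand has a simple zero at $0$. Hence $\zeta(t)$ is a holomorphic function of $\varepsilon$ with a simple zero. This proves the expansion of $u_0$, with $\kappa=\lambda\kappa_0$ and $\lambda\neq0$.

Now apply $\ev$ to (\ref{ode}) and let $\varepsilon\to0$. Since $\ev\Phi(u_*,\cdot)=0$ and $Du_0=\kappa/(2\varepsilon)+O(1)$, we get $\nu=2M/m$. By (\ref{values}), $\lambda^2=4m/\Theta$. Moreover $\lambda>0$, because $Q_0$ increases on $(0,\rho)$. Finally $\ev\Phi_3(u_*,\kappa)/\nu=\lambda\Theta/2=\sqrt{m\Theta}$.
\end{proof}

\subsection{Higher moments}

By Propositions \ref{radius} and \ref{fold} and their proofs, there is $\rho'>\rho$ such that, on
\[
\Omega=\{0<|t|<\rho'\}\setminus[\rho,\rho'),
\]
the functions $u_0$ and $\log Q_0|_{v=1}$ are holomorphic and $\Phi(u_0,\cdot)$ is invertible. Estimates as $\varepsilon\to0$ are meant on the universal cover of a small punctured $\varepsilon$-disc, uniformly for bounded $\arg\varepsilon$. By Cauchy's formula, such estimates can be differentiated.

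\begin{proposition}\label{pump}
For $g\geq1$, the function $u_g$ is holomorphic on $\Omega$, and
\[
u_g=C_g\,\kappa\,\varepsilon^{1-5g}+O(\varepsilon^{2-5g}),\qquad
C_g=2\Big(\frac{\sqrt{m\Theta}}{48}\Big)^g\tau_g.
\]
\end{proposition}

\begin{proof}
We use induction on $g$. Write (\ref{hirota}) as $\sum\hbar^{-1}\sinh(\hbar w)\,p_\alpha q_\beta\,\mathbf x^{\alpha+\beta}=0$. By (\ref{wn}), multiplication by $w$ acts on $P_kQ_l$ as the operator
\[
(mk-a)D_Q+(ml-b)D_P+r_{kl},
\]
where $D_P$ and $D_Q$ apply $D$ to the first and second factor. The coefficient of $\hbar^{2g}$ is
\begin{equation}\label{lin}
\Phi(u_0,Du_g)+\Phi(u_g,Du_0)+R'(u_0)u_g+F_g=0.
\end{equation}
Here $R'$ is the derivative of $R$, and $F_g$ is a sum over $j+g_1+g_2=g$ with $g_1,g_2<g$. Each summand is $w^{2j+1}/(2j+1)!$ applied to the $P$-part of $u_{g_1}$ and the $Q$-part of $u_{g_2}$. Thus (\ref{lin}) is a linear differential equation for $u_g$ without singularities on $\Omega$. By Proposition \ref{conv}, $u_g$ is holomorphic and single-valued for small $t\neq0$. It therefore extends to $\Omega$, and to the universal cover of the punctured $\varepsilon$-disc.

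\emph{The inhomogeneous term.} By induction, $D^iu_{g'}=O(\varepsilon^{1-5g'-2i})$ for $g'<g$. The only exception is $g'=i=0$, where the exponent is one less. So a summand of $F_g$ is $O(\varepsilon^{j-5g})$, apart from its terms with an undifferentiated factor $u_0$, which are $O(\varepsilon^{j-1-5g})$. No factor $u_0$ occurs for $j=0$. Hence
\[
F_g=\sum_{i=1}^{g-1}\Phi(u_i,Du_{g-i})+\frac16\,\Phi_3(u_*,D^3u_{g-1})+O(\varepsilon^{1-5g}),
\]
and $F_g=O(\varepsilon^{-5g})$. Put $C_0=-1$, in accordance with Proposition \ref{fold}. Since $D\varepsilon^{-r}=\frac r2(1-\varepsilon^2)\varepsilon^{-r-2}$, we get $\ev F_g=f_g\varepsilon^{-5g}+O(\varepsilon^{1-5g})$, where
\begin{equation}\label{fg}
f_g=(5g-2)\,\nu\,\Big(\frac14\sum_{i=1}^{g-1}C_iC_{g-i}+\frac{\sqrt{m\Theta}}{48}(5g-4)(5g-6)\,C_{g-1}\Big).
\end{equation}

\emph{Solving the equation.} The description of the adjugate in the proof of Proposition \ref{fold} gives
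\[
\Phi(u_0,\cdot)^{-1}=-\frac{\ev(\cdot)\,\kappa}{\nu\varepsilon}+O(1).
\]
Let $\pi(\tilde u)=\nu^{-1}\ev\Phi(\tilde u,\kappa)\,\kappa$. This is a projection onto the line through $\kappa$. Put $r=5g-1$. Since $D=-\frac{1-\varepsilon^2}{2\varepsilon}\frac d{d\varepsilon}$, equation (\ref{lin}) becomes
\[
\frac{du_g}{d\varepsilon}=\Big(-\frac\pi\varepsilon+O(1)\Big)u_g-\frac{2f_g}{\nu}\,\kappa\,\varepsilon^{-r-1}+O(\varepsilon^{-r}).
\]
Put $C=2f_g/((r-1)\nu)$ and $\tilde u=u_g-C\kappa\varepsilon^{-r}$. Then
\[
\frac{d\tilde u}{d\varepsilon}=\Big(-\frac\pi\varepsilon+O(1)\Big)\tilde u+O(\varepsilon^{-r}).
\]
Choose a norm in which $\pi$ has operator norm $1$, and integrate inwards along rays from a circle $|\varepsilon|=\varepsilon_0$. Gronwall's inequality gives
\[
|\varepsilon|\,\|\tilde u\|=O\Big(1+\int_{|\varepsilon|}^{\varepsilon_0}s^{1-r}\,ds\Big).
\]
As $r\geq4$, this means $\tilde u=O(\varepsilon^{1-r})$. It remains to identify $C$. By (\ref{fg}),
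\[
C=\frac12\sum_{i=1}^{g-1}C_iC_{g-i}+\frac{\sqrt{m\Theta}}{24}(5g-4)(5g-6)\,C_{g-1}.
\]
For $g=1$ this is $\sqrt{m\Theta}/24=C_1$. For $g\geq2$ it equals $C_g$ by (\ref{tau}).
\end{proof}

\subsection{Main theorem}

We pass from singularities to coefficients by the transfer theorem \cite[Sect.~VI.3]{FS}. It says the following. If a Laurent series $f$ is holomorphic on $\Omega$ and $f\sim(1-t/\rho)^{-s}$ as $t\to\rho$, with $s\notin\Z_{\leq0}$, then its coefficient of $t^n$ is asymptotic to $\rho^{-n}n^{s-1}/\Gamma(s)$.

\begin{theorem}\label{main}
Let $a,b>0$ be coprime and let $m\geq\max\{a+b,3\}$. Fix $k\in\{-1,0,1\}$, let $(d,e)$ tend to infinity with $bd-ae=k$, and put $n=(d+e)/(a+b)$. Then
\[
\frac{Z_{d,e}}{n^{5/4}}\longrightarrow\sigma S,\qquad \sigma^2=\frac{\sqrt{2m\Theta}}3>0,
\]
in distribution and with all moments, where $\Theta$ is given by (\ref{Theta}). Moreover $\chi_{d,e}\sim c_k\,\rho^{-n}n^{-5/2}$ for some $c_k>0$.
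\end{theorem}

\begin{proof}
On the line $bd-ae=k$, the number $n$ differs from $n(d,e)$ by a constant, so we may use the latter.

Let $k=1$. By Proposition \ref{bilinear}(ii), the coefficient of $t^n$ in $P_1$ is
\[
[d]\,\Pi_{d,e}=d\,\chi_{d,e}\;\E\exp\big(\hbar(Z_{d,e}+Z')\big),
\]
where $Z'$ is independent of $Z_{d,e}$ and uniform on $\{1-d,3-d,\ldots,d-1\}$. Let $\kappa'>0$ be the coordinate $P_1$ of $\kappa$. By Proposition \ref{fold} and the transfer theorem,
\[
d\,\chi_{d,e}\sim\frac{\kappa'}{2\sqrt\pi}\,\rho^{-n}n^{-3/2}.
\]
By Proposition \ref{pump}, the coefficient of $\hbar^{2g}t^n$ in $P_1$ is asymptotic to $\kappa'C_g\rho^{-n}n^{(5g-3)/2}/\Gamma(\frac{5g-1}2)$. Dividing, and comparing with Theorem \ref{ISE}, we obtain
\[
\E(Z_{d,e}+Z')^{2g}\sim\frac{2\sqrt\pi\,(2g)!\,C_g}{\Gamma(\frac{5g-1}2)}\,n^{5g/2}=\sigma^{2g}\,n^{5g/2}\,\E\,S^{2g}.
\]
Since $|Z'|<d=o(n^{5/4})$, Minkowski's inequality allows us to drop $Z'$. The odd moments vanish by Poincar\'e duality. As $S$ is determined by its moments, we also get convergence in distribution. Note that $P_1|_{v=1}$ has infinitely many non-zero integer coefficients and converges at $\rho$. Hence $\rho<1$.

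Let $k=0$. Our assumptions imply $a^2+b^2<mab$. Put $\theta_n=[nb]\,\Pi_{na,nb}$. By Proposition \ref{bilinear}(iii) and Theorem \ref{HN}(iii), the coefficient of $t^n$ in $\log Q_0$ is
\begin{equation}\label{covers}
\theta_n(v)+\sum_{j\mid n,\ j\geq2}\pm\frac1j\,\theta_{n/j}(v^j).
\end{equation}
The expansions of Propositions \ref{fold} and \ref{pump} also hold for $\log Q_0$, with $\kappa$ replaced by a positive number. Indeed, a product of two or more of the $u_{g_i}$, with $g_i\geq1$ and $\sum g_i=g$, is $O(\varepsilon^{2-5g})$. Setting $v=1$ in (\ref{covers}) gives $\theta_n(1)\leq O(\rho^{-n})+\sum_{i\leq n/2}\theta_i(1)$. As $\rho<1$, it follows that $\theta_n(1)=O(\rho^{-n})$. The Laurent polynomial $\theta_{n/j}(v^j)$ has non-negative coefficients and exponents $O(n^2)$. So the sum in (\ref{covers}) contributes $O(n^{4g+1}\rho^{-n/2})$ to the coefficient of $\hbar^{2g}$, which is negligible. The argument for $k=1$ now applies to $\theta_n$.

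Let $k=-1$. Transposition gives $K_{d,e}\cong K_{e,d}$, which reduces this case to $k=1$ for the direction $(b,a)$. By the case $k=0$, the constants $\sigma$ and $\rho$ are the same for $(a,b)$ and $(b,a)$.
\end{proof}

\begin{corollary}\label{local}
In the situation of Theorem \ref{main}, let $j=j(d,e)$ be an even integer such that $(j-\dim K_{d,e})/(\sigma n^{5/4})$ tends to a real number $s\neq0$. Then
\[
h^j(K_{d,e})\sim\frac{2c_k}{\sigma}\,\varphi(s)\,\rho^{-n}\,n^{-15/4}.
\]
\end{corollary}

\begin{proof}
By symmetry we may assume $s>0$. By the hard Lefschetz theorem, the even Betti numbers are non-increasing above the middle degree. Fix $0<\delta<s$. Then $h^j$ lies between the averages of the even Betti numbers over $[j,j+\delta\sigma n^{5/4}]$ and over $[j-\delta\sigma n^{5/4},j]$. By Theorem \ref{main}, every limit point of $\sigma n^{5/4}h^j/(2\chi_{d,e})$ therefore lies between $\delta^{-1}\int_s^{s+\delta}\varphi$ and $\delta^{-1}\int_{s-\delta}^s\varphi$. Now let $\delta\to0$.
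\end{proof}

\section{Examples}

We consider the direction $(1,1)$ for arbitrary $m$, its interpretation in terms of sheaves for $m=3$, and the direction $(1,2)$ for $m=4$.

\subsection{The direction $(1,1)$}

Let $a=b=1$. The variables $\xi$ and $\eta$ take only the values $-1$ and $m-1$, and they have mean zero. So both have second moment $m-1$ and third moment $(m-1)(m-2)$. This gives $\Theta=2(m-1)^2(m-2)$.

\begin{corollary}\label{central}
Let $m\geq3$ and $|d-e|\leq1$. As $d\to\infty$,
\[
\frac{Z_{d,e}}{d^{5/4}}\longrightarrow\sigma S,\qquad\sigma^2=\frac23\,(m-1)\sqrt{m(m-2)},
\]
in distribution and with all moments.
\end{corollary}

\noindent\emph{Comparison with earlier results.} In this direction, the first instances of (\ref{hirota}) are
\begin{gather*}
q_{(1,1)}=[m],\qquad p_{(2,1)}=[m-1][m],\qquad [2]\,q_{(2,2)}=[2m-1]\,p_{(2,1)},\\
[2]\,p_{(3,2)}=[2m-2]\,q_{(2,2)}+[m-2]\,p_{(2,1)}q_{(1,1)}.
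\end{gather*}
The second equation agrees with $K_{2,1}\cong\mathrm{Gr}(2,m)$. For $m=3$, the last one gives the well-known even Betti numbers $1,1,3,3,3,1,1$ of $K_{3,2}$. These polynomials can also be computed from the recursion of \cite{ACMR}. Weist's formula \cite{Wei}
\[
\chi_{d,d-1}=\frac{m-1}{d\,((m-2)d+1)}\binom{(m-1)^2d+m-2}{d-1}
\]
confirms the exponent $-5/2$ of Theorem \ref{main} and shows that
\[
\rho^{-1}=\frac{(m-1)^{2(m-1)^2}}{(m^2-2m)^{m^2-2m}}.
\]

\subsection{Sheaves of large rank on $\PP^2$}

A stable sheaf $F$ on $\PP^2$ of rank $r\geq3$ with $c_1=-1$ has $H^0(F)=H^2(F)=0$. By Riemann--Roch, $c_2\geq r-1$. Let $\mathcal M_r$ be the moduli space of such sheaves with $c_2=r-1$. They have resolutions
\[
0\longrightarrow\mathcal O(-1)^{\oplus(r-2)}\longrightarrow\Omega_{\PP^2}(1)^{\oplus(r-1)}\longrightarrow F\longrightarrow0,
\]
and Dr\'ezet's theorem on moduli spaces of height zero \cite{Dre} identifies $\mathcal M_r$ with $K_{r-2,r-1}$ for $m=3$. Corollary \ref{central} therefore gives the following.

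\begin{corollary}
Centre the distribution of the Betti numbers of $\mathcal M_r$ at the middle degree $(r-1)(r-2)$ and rescale it by $r^{-5/4}$. As $r\to\infty$, it converges to the law of $2\cdot3^{-1/4}S$.
\end{corollary}

\subsection{The direction $(1,2)$ for $m=4$}

Here $\deg(d,e)=2d-e$, and the only non-zero $q_\beta$ of degree $-1$ is $q_{(0,1)}$. At $v=1$, equation (\ref{hirota}) successively gives
\begin{gather*}
p_{(1,1)}=4,\qquad q_{(1,2)}=12,\qquad p_{(2,2)}=42,\qquad p_{(2,3)}=116,\\
q_{(2,4)}=290,\qquad p_{(3,4)}=1645,\qquad p_{(3,5)}=3792.
\end{gather*}
Hence the spaces $K_{1,1}$, $K_{2,3}$, $K_{3,5}$ have Euler characteristics $4$, $58$, $1264$. The space $K_{2,3}$ also belongs to the family of Section 4.1, and Weist's formula gives the same value $58$. By Theorem \ref{main}, the Betti numbers of $K_{d,2d-1}$ have the same limiting shape as those of $K_{d,d-1}$.

\end{document}
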